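# Euler cocycles on nested discs: a short proof of Brandenbursky's theorem on exact bounded cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandenbursky proved that the identity component of the measure-preserving homeomorphism group of a closed non-orientable hyperbolic manifold has infinite-dimensional reduced exact bounded cohomology in every degree $d\ge2$. We give a short proof, which also covers orientable manifolds. For surfaces, it replaces quasimorphisms on mapping class groups by the orientation cocycle of a circle.

## 1. Introduction

A finite Borel measure $\mu$ on a manifold $M$ is *good* if it is nonatomic and positive on nonempty open sets. Let $\mathrm{Homeo}_0(M,\mu)$ be the identity component of the group of $\mu$-preserving homeomorphisms. Cohomology is that of discrete groups, with real coefficients unless stated otherwise. We write $EH_b^d$ for the kernel of the comparison map $H_b^d\to H^d$. A bar denotes the quotient by the classes of seminorm zero.

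**Theorem.** *Let $M$ be a closed connected hyperbolic manifold of dimension $n\ge2$, orientable or not, and let $\mu$ be a good measure. Then for every $d\ge2$,*
$$\dim\overline{EH}{}_b^d\big(\mathrm{Homeo}_0(M,\mu)\big)=\infty .$$
*In particular, $EH_b^d(\mathrm{Homeo}_0(M,\mu))$ is infinite dimensional.*

**Previous work.** The theorem is due to Brandenbursky, in [B1] for orientable $M$ and in [B2] for non-orientable $M$. Degrees two and three were treated earlier by Brandenbursky–Marcinkowski [BM1] and, for non-orientable surfaces, by Brandenbursky–Menashe [BMe]. Nitsche [Ni] treated even degrees for certain manifolds.

To my knowledge, [B2] contains the only previous proof of the non-orientable theorem. For surfaces it needs a quasimorphism on a surface braid group that is nontrivial on braids in a disc. Non-orientability forces such a quasimorphism to take equal values on a disc braid and its mirror image. It is obtained from the Bestvina–Bromberg–Fujiwara quasimorphisms [BBF], Nielsen–Thurston theory, and an analysis of conjugacy in $\mathrm{PGL}(2,\mathbb Z)$. For $n\ge3$, the proof uses the cup-product vanishing theorem of Amontova–Bucher [AB]. Both cases rely on the product and transfer lemmas of [B1].

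**What is new.** The proof is new, and it uses none of the ingredients in the last paragraph. Our classes are
$$\int_M v_x\smile e_x^{\,m}\,d\mu(x),$$
where $v$ is a cocycle of degree two or three on $\pi_1(M)$ and $e_x$ has degree two.

On a surface, $e_x$ is an Euler cocycle, whose sign depends on a local orientation at $x$. The main idea is to multiply *before* integrating, and to cancel this sign by giving $v$ twisted coefficients. The product is then detected on *nested* discs instead of disjoint ones. A single cochain identity, Lemma 1, does the detection in all dimensions.

Several ingredients are borrowed. Averaging cocycles and testing them on pushing maps comes from [GG, BM1]. Overlapping discs appear in [Is, B1, B2], and averaged Euler classes of oriented surfaces in [BM2]. Testing on products of free groups by means of $\ell^1$-cycles comes from [Ni, B1].

## 2. Conventions and quoted results

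Write $M=\pi\backslash\mathbb H^n$ and $G=\mathrm{Homeo}_0(M,\mu)$. Let $w:\pi\to\{\pm1\}$ be the orientation character. For $\chi\in\{1,w\}$, let $\mathbb R_\chi$ be $\mathbb R$ with $\pi$ acting by $\chi$.

We quote four results. The first three are also used in [B2], the third there with trivial coefficients.

**(A)** Two good measures of equal mass on a closed connected manifold differ by a homeomorphism [OU; Fa, Theorem 3.1]. We may therefore assume that $\mu$ is the hyperbolic volume, scaled to have mass one.

**(B)** If $F$ is free of rank two, then $\overline H{}_b^2(F)$ and $\overline H{}_b^3(F)$ are infinite dimensional [Br, MM, So].

**(C)** Every non-cyclic subgroup of the torsion-free hyperbolic group $\pi$ contains a free group $F$ of rank two that is malnormal and quasiconvex in $\pi$ [Ka, Theorem 7.7]. Such an $F$ is hyperbolically embedded [Bo, Theorem 7.11; DGO, Proposition 4.28]. Hence restriction
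$$EH_b^q(\pi;V)\longrightarrow EH_b^q(F;V)=H_b^q(F;V)$$
is onto for every $q\ge2$ and every normed $\pi$-module $V$ [FPS, Corollary 2].

**(D)** (Nielsen; see [CC].) A lift to $\mathbb H^2$ of a homeomorphism between complete finite-area hyperbolic surfaces extends to a homeomorphism of the closed disc. Its boundary values depend only on the induced isomorphism of deck groups.

Cochains are homogeneous and left-equivariant. For trivial coefficients we also use bar notation, $c[g_1|\cdots|g_k]=c(1,g_1,g_1g_2,\dots,g_1\cdots g_k)$, and evaluate bounded cochains on $\ell^1$-chains. Every bounded class has an alternating representative, and abelian groups have no bounded cohomology in positive degrees [Fr]. We also use elementary facts about Dehn twists [FM] and translation numbers [Gh].

Fix $d\ge2$ and write $d=q+2m$ with $q\in\{2,3\}$ and $m\ge0$.

## 3. A product formula

Let $F=\langle a,b\rangle$ be free. Following Mitsumatsu [Mi], put
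$$\nu(g)=\sum_{k\ge0}2^{-k-1}[g^{2^k}|g^{2^k}],\qquad z=[a|b]+\nu(ab)-\nu(a)-\nu(b).$$
Since $\partial[g|h]=[g]+[h]-[gh]$, we have $\partial\nu(g)=[g]$. So $z$ is an $\ell^1$-cycle. The value of a bounded cocycle on $z$ depends only on its bounded class. In particular, it is zero for a bounded cocycle pulled back from an abelian group.

Suppose that $\varphi:F\to\mathbb R$ has bounded coboundary $\delta\varphi[g|h]=\varphi(g)+\varphi(h)-\varphi(gh)$. Put $\bar\varphi(g)=\lim_k\varphi(g^k)/k$. Telescoping gives $\delta\varphi(\nu(g))=\varphi(g)-\bar\varphi(g)$, so
$$\delta\varphi(z)=\bar\varphi(a)+\bar\varphi(b)-\bar\varphi(ab).\tag{1}$$

Let $K=F_0\times\dots\times F_m$ be a product of copies of $F$, with projections $p_j$. Let $z_j$ be the copy of $z$ in $F_j$. Recall that the cross product of bar simplices from different factors is the signed sum of all order-preserving interleavings of their entries. It satisfies the Leibniz rule. Therefore
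$$(Lc)(\zeta)=c(\zeta\times z_1\times\dots\times z_m)$$
defines a bounded cochain map $L$ from bounded cochains on $K$ to bounded cochains on $F_0=F$. It lowers degree by $2m$.

**Lemma 1.** *Let $u$ be an alternating bounded $q$-cocycle on $F$, with $u(z)=0$ if $q=2$. Let $e$ be a bounded $2$-cocycle on $K$, and $e^m$ its cup power. Then*
$$L(p_j^*u\smile e^m)=\begin{cases}m!\,e(z_1)\cdots e(z_m)\;u,&j=0,\\ 0,&j\ge1.\end{cases}$$

*Proof.* The value of $p_j^*u\smile e^m$ on an interleaving $[k_1|\cdots|k_d]$ is
$$u[p_jk_1|\cdots|p_jk_q]\;e[k_{q+1}|k_{q+2}]\cdots e[k_{d-1}|k_d].$$
An alternating cochain vanishes on a bar simplex with an entry equal to $1$. So only interleavings whose first $q$ entries come from $F_j$ contribute. For $j\ge1$ there are none if $q=3$, and their sum has the factor $u(z)=0$ if $q=2$.

For $j=0$ the sum is $u(\zeta)\,e^m(z_1\times\dots\times z_m)$. If $g$ and $h$ commute, then $e[g|h]=e[h|g]$, because $e$ is a coboundary on $\langle g,h\rangle$. Consider an interleaving in which some pair fed to $e$ has entries from two different factors. Swapping the entries of the first such pair preserves the value and reverses the sign, so these terms cancel. The remaining interleavings are the $m!$ orderings of $m$ blocks of length two. Each has sign $+1$ and contributes $e(z_1)\cdots e(z_m)$. ∎

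## 4. The classes

Each $g\in G$ is homotopic to the identity. Lifting a homotopy gives a lift of $g$ to $\mathbb H^n$ that commutes with $\pi$, preserves orientation, and moves points a bounded distance. Since $\pi$ has trivial centre, this is the only lift commuting with $\pi$. Thus $G$ acts on $\mathbb H^n$.

A *family of weight $\chi$* is a collection of functions $c_x:G^{k+1}\to\mathbb R$, Borel in $x\in\mathbb H^n$, such that
$$c_{gx}(gg_0,\dots,gg_k)=c_x(g_0,\dots,g_k),\qquad c_{\gamma x}=\chi(\gamma)c_x\qquad(g\in G,\ \gamma\in\pi).$$
Coboundaries and cup products are taken for each $x$ separately, and weights multiply. A family of weight $1$ depends only on the image $\bar x\in M$. Its integral over $M$, when it exists, is an invariant cochain on $G$, because $G$ preserves $\mu$.

Fix a bounded Borel fundamental domain $\Omega$ containing a ball about a base point of $\mathbb H^n$. We identify $\Omega$ with $M$ as a measure space. Define $\lambda:\mathbb H^n\to\pi$ by $x\in\lambda(x)\Omega$. A cochain $v$ on $\pi$ with coefficients in $\mathbb R_\chi$ gives a family of weight $\chi$:
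$$v_x(g_0,\dots,g_k)=v\big(\lambda(g_0^{-1}x),\dots,\lambda(g_k^{-1}x)\big).$$
Since $g^{-1}\Omega$ is bounded,
$$\text{for each }g\in G,\text{ the map }x\mapsto\lambda(g^{-1}x)\text{ takes finitely many values on }\Omega.\tag{2}$$

Let $e$ be a uniformly bounded family of $2$-cocycles of weight $\chi$, to be chosen later. Let $v$ be a bounded $q$-cocycle on $\pi$ with coefficients in $\mathbb R_{\chi^m}$. Then $v_x\smile e_x^m$ has weight $\chi^{2m}=1$, so we obtain a bounded $d$-cocycle on $G$:
$$\Phi(v)=\int_M v_x\smile e_x^m\,d\mu(x).$$

*If $v$ is exact, then so is $\Phi(v)$.* Indeed, let $v=\delta\eta$ with $\eta$ possibly unbounded. By (2), the integral $\int_M\eta_x\smile e_x^m\,d\mu(x)$ exists, and its coboundary is $\Phi(v)$.

## 5. Detecting the classes

### The free group

Choose smooth simple closed curves $\alpha,\beta$ that meet only at the base point, have distinct tangent lines there, and freely generate a subgroup $H\le\ker w$. If $n=2$, take the standard curves of an embedded one-holed torus. If $n\ge3$, take any free pair in $\ker w$ and put it in general position. Fix $F=\langle a,b\rangle\le H$ as in (C).

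We now define homomorphisms $\rho_\varepsilon:K\to G$. Let $\kappa_\varepsilon:[0,1]\to[0,1]$ be smooth, equal to $1$ on $[0,1-\varepsilon]$ and to $0$ near $1$.

### The factor $F_0$

Take thin open tubes $(\mathbb R/\mathbb Z)\times D^{n-1}$ around $\alpha$ and $\beta$. Their intersection $C_0$ is a small neighbourhood of the base point. Reparametrize each circle $(\mathbb R/\mathbb Z)\times\{y\}$ so that the density of $\mu$ is constant along it. Then the isotopy
$$(t,y)\longmapsto\big(t-s\,\kappa_\varepsilon(|y|),\,y\big),\qquad 0\le s\le1,$$
preserves $\mu$. Its time-one map is supported in the *collar* $1-\varepsilon\le|y|\le1$. The two time-one maps define a homomorphism $H\to G$, which we restrict to $F_0=F$.

### The factors $F_1,\dots,F_m$

*If $n\ge3$*, repeat this construction along $m$ small perturbations of $\alpha\cup\beta$. By general position, the $m+1$ figure-eights and their thin neighbourhoods can be taken disjoint. Let $C_j$ be the intersection of the two tubes belonging to $F_j$.

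*If $n=2$*, choose successively round open discs $P_j,Q_j$ whose boundaries cross at two points, with
$$\overline{P_j\cup Q_j}\subset C_{j-1},\qquad C_j:=P_j\cap Q_j .$$
Let $a\in F_j$ act on $P_j$ by rotating the circle of relative radius $r$ through the angle $2\pi\kappa_\varepsilon(r)$. Let $b\in F_j$ act likewise on $Q_j$, in the same direction. These elements of $G$ are Dehn twists supported in closed collars of $\partial P_j$ and $\partial Q_j$.

In both cases, for small $\varepsilon$, collars belonging to different factors are disjoint. So the factors commute, and we obtain $\rho_\varepsilon:K\to G$. Let $N_\varepsilon$ be the union of all the collars. Then $\mu(N_\varepsilon)\to0$, and $K$ fixes $M\setminus N_\varepsilon$ pointwise.

### Restricting families to $K$

Let $x\in\Omega\setminus N_\varepsilon$. The equation $\rho_\varepsilon(k)^{-1}x=\phi_x(k)x$ in $\mathbb H^n$ defines a homomorphism $\phi_x:K\to\pi$, and $\rho_\varepsilon^*v_x=\phi_x^*v$. By (2), only finitely many homomorphisms $\phi_x$ occur for each $\varepsilon$.

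Under the defining isotopies, the point $\bar x$ travels once around each tube containing it. The rotations of discs give contractible loops. Hence
$$\phi_x=\psi\circ p_j\ \text{ for some }j,\text{ where }\psi:F\to\ker w\text{ is the inclusion or has cyclic image.}\tag{3}$$
The inclusion occurs with $j=0$ exactly when $x\in C_0$. It occurs with $j\ge1$ exactly when $n\ge3$ and $x\in C_j$.

Since $\phi_x$ takes values in $\ker w$, the function $\rho_\varepsilon^*c_x$ is an invariant cochain on $K$ for every family $c$.

**Proposition 2.** *There is a uniformly bounded family $e$ of $2$-cocycles, of some weight $\chi\in\{1,w\}$, such that*
$$I_\varepsilon=\int_{C_0\setminus N_\varepsilon}\ \prod_{j=1}^m(\rho_\varepsilon^*e_x)(z_j)\,d\mu(x)$$
*converges to a nonzero limit $I$ as $\varepsilon\to0$.*

We prove this in Section 6.

### Proof of the Theorem

Take $e$ and $\chi$ from Proposition 2. Let $W$ be the space of alternating, bounded, exact $q$-cocycles $v$ on $\pi$ with coefficients in $\mathbb R_{\chi^m}$, subject to $v|_F(z)=0$ if $q=2$. The coefficients are trivial on $F$, and the last condition is a single linear equation. So by (B) and (C), the restriction map $W\to\overline H{}_b^q(F)$ has infinite-dimensional image.

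Let $v\in W$. We compute $L\rho_\varepsilon^*\Phi(v)$ by splitting the integral and applying Lemma 1 with $u=\psi^*v$, where $\psi$ is as in (3). If $q=2$, the hypothesis $u(z)=0$ holds for both kinds of $\psi$.

- The set $N_\varepsilon$ contributes a cochain of norm $O(\mu(N_\varepsilon))$.
- Points with $j\ge1$ contribute zero.
- Points with $j=0$ and $\psi$ of cyclic image contribute a finite linear combination of the cocycles $\psi^*v$. Each is the coboundary of a bounded cochain.
- The remaining points form $C_0\setminus N_\varepsilon$, and they contribute $m!\,I_\varepsilon\,v|_F$.

Pullback does not increase seminorms, and $L$ does not depend on $\varepsilon$. Letting $\varepsilon\to0$ gives
$$\|L\|\cdot\big\|[\Phi(v)]\big\|\ \ge\ m!\,|I|\cdot\big\|[v|_F]\big\| .$$
So the kernel of the linear map $W\to\overline{EH}{}_b^d(G)$, $v\mapsto[\Phi(v)]$, lies in the kernel of $W\to\overline H{}_b^q(F)$. Its image is therefore infinite dimensional. ∎

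## 6. Proof of Proposition 2

### Dimension at least three

Let $\varphi:F\to\mathbb Z$ count occurrences of $ab$ minus occurrences of $b^{-1}a^{-1}$ in a reduced word [Br]. By (1), $\delta\varphi(z)=-1$. So by (C) there is a bounded real $2$-cocycle $\theta$ on $\pi$ with $\theta(z)=1$.

Take the constant family $e_x=\int_M\theta_y\,d\mu(y)$, of weight $1$. By (3),
$$(\rho_\varepsilon^*e_x)(z_j)=\mu(C_j)+O(\mu(N_\varepsilon)).$$
Thus $I=\mu(C_0)\cdots\mu(C_m)>0$.

### Surfaces: the Euler family

Let $\xi=(\bar x,y,y')$ be a triple of distinct points of $M$. Give $M\setminus\{y,y'\}$ a complete finite-area hyperbolic metric. Let $S_\xi$ be the circle at infinity of its universal cover based at $\bar x$.

By (D), each homeomorphism $f$ of $M$ induces a homeomorphism $f:S_\xi\to S_{f\xi}$, compatibly with composition. This map depends only on the isomorphism that $f$ induces on the based fundamental groups of the punctured surfaces. In particular, an inner automorphism acts as the corresponding deck transformation.

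A lift $x\in\mathbb H^2$ of $\bar x$ gives a local orientation at $\bar x$, and hence an orientation of $S_\xi$. Let $\mathrm{or}_x:S_\xi^3\to\{-1,0,1\}$ be the orientation cocycle: it is $\pm1$ according to the cyclic order of three distinct points, and $0$ otherwise.

Fix a triple $\xi_0$ and a point $s_0\in S_{\xi_0}$. Choose homeomorphisms $h_\xi$ of $M$ with $h_\xi\xi_0=\xi$, Borel in $\xi$, by patching countably many continuous local choices. Put $s(\xi)=h_\xi s_0\in S_\xi$. With $\xi=(\bar x,y,y')$, define
$$e_x(g_0,g_1,g_2)=\iint\mathrm{or}_x\big(g_0s(g_0^{-1}\xi),\ g_1s(g_1^{-1}\xi),\ g_2s(g_2^{-1}\xi)\big)\,d\mu(y)\,d\mu(y').\tag{4}$$

The integrand is Borel. Indeed, it is determined by the effect of $h_\xi$ on the local orientation and by the actions of the maps $h_\xi^{-1}g_ih_{g_i^{-1}\xi}$ on the fundamental group attached to $\xi_0$. These data are locally constant functions of the homeomorphisms involved.

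Each $e_x$ is a cocycle bounded by $1$. The group $G$ preserves $\mu$ and the orientation of $\mathbb H^2$, while $\mathrm{or}_{\gamma x}=w(\gamma)\,\mathrm{or}_x$. Hence $e$ is a family of weight $w$.

### Surfaces: evaluation on $z_j$

Fix $j\ge1$ and write $P=P_j$, $Q=Q_j$. Let $a,b$ now denote the two Dehn twists. Suppose that $x\in\Omega$ and that $\xi$ avoids $N_\varepsilon$. Then $F_j$ fixes $\xi$ and acts on the oriented circle $S_\xi\cong\mathbb R/\mathbb Z$. With $s=s(\xi)$, the integrand of (4) restricts to the cocycle
$$o_\xi(g_0,g_1,g_2)=\mathrm{or}_x(g_0s,g_1s,g_2s).$$

Choose lifts $\tilde a,\tilde b$ to $\mathbb R$. They define a lifted action $g\mapsto\tilde g$ of the free group $F_j$. On $\mathbb R$, the orientation cocycle is the coboundary of the invariant function $(t,t')\mapsto\lfloor t'-t\rfloor+\lceil t'-t\rceil$. So $o_\xi=\delta\varphi$, where $\varphi(g)$ is within $1$ of $2(\tilde g\tilde s-\tilde s)$ for a lift $\tilde s$ of $s$. Writing $\tau$ for the translation number, (1) gives
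$$o_\xi(z_j)=2\big(\tau(\tilde a)+\tau(\tilde b)-\tau(\tilde a\tilde b)\big).\tag{5}$$

Recall that $\tau$ is conjugation invariant, additive on commuting elements, and zero exactly on maps with a fixed point. Also, lifts of commuting orientation-preserving circle maps commute: if $\tilde f\tilde g\tilde f^{-1}=\tilde g+k$, then comparing translation numbers gives $k=0$.

Call $\xi$ *full* if it has one point in each of the regions $P\setminus Q$, $P\cap Q$ and $Q\setminus P$.

**Lemma 3.** *There is a constant $c_j\ne0$, independent of $\xi$ and $\varepsilon$, such that $o_\xi(z_j)=c_j$ if $\xi$ is full, and $o_\xi(z_j)=0$ otherwise.*

*Proof.* Each of the three regions is a bigon between $\partial P$ and $\partial Q$. If one contains no point of $\xi$, an isotopy across it, fixing $\xi$, makes the two curves disjoint. Then $a$ and $b$ commute on $S_\xi$. So $o_\xi$ is pulled back from an abelian group, and $o_\xi(z_j)=0$.

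Now let $\xi$ be full, with points $x_1,x_2,x_3$ in the three regions, in the order listed. Let $S_i$ be the circle based at $x_i$, with the other two points as punctures. Let $t_i$ be the value of (5) on $S_i$. It depends only on the isotopy classes of the twists relative to $\xi$, so it is independent of $\varepsilon$. It is also independent of the positions of the points, since they can be moved by homeomorphisms supported in the three regions. It remains to show that $t_1=t_2=t_3\ne0$.

In the braid group $B_3=\langle\sigma_1,\sigma_2\rangle$ of a disc slightly larger than $P\cup Q$, we have $a=\sigma_1^2$ and $b=\sigma_2^2$. A braid taking $x_i$ to $x_k$ induces an orientation-preserving homeomorphism $S_i\to S_k$.

*The three values agree.* Put $r=\sigma_1\sigma_2$ and $c=\sigma_1\sigma_2^2\sigma_1^{-1}$. By the braid relation, conjugation by $r$ sends $a\mapsto b\mapsto c\mapsto a$, and $abc=r^3$ is central. So $ab$ commutes with $c$, and on $S_i$ we have
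$$t_i=2\big(\tau(\tilde a)+\tau(\tilde b)+\tau(\tilde c)-\tau(\tilde a\tilde b\tilde c)\big).$$
This expression is invariant under cyclic permutation of $a,b,c$. Since $r$ permutes $x_1,x_2,x_3$ cyclically, conjugating by $r$ gives $t_1=t_2=t_3$.

*The value $t_2$ is nonzero.* The twist $a$ pushes the base point $x_2$ once around the puncture $x_1$. It therefore acts on the fundamental group as conjugation by a loop around $x_1$. So it acts on $S_2$ as a parabolic deck transformation, with exactly one fixed point. The same holds for $b$ and the puncture $x_3$. The two fixed points are distinct, since they belong to different cusps.

Choose $\tilde a,\tilde b$ to have fixed points, so that $\tau(\tilde a)=\tau(\tilde b)=0$. The map $\tilde a$ moves all its non-fixed points in one direction. The braid $\sigma_1\sigma_2\sigma_1$ fixes $x_2$ and conjugates $a$ to $b$, so $\tilde b$ moves its non-fixed points in the same direction. As $\tilde a$ and $\tilde b$ have no common fixed point, $\tilde a\tilde b$ has no fixed point. Thus $t_2=-2\tau(\tilde a\tilde b)\ne0$. ∎

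Let $f_j(x)\ge0$ be the measure of the set of pairs $(y,y')$ for which $(\bar x,y,y')$ is full for $P_j,Q_j$. By (4) and Lemma 3,
$$(\rho_\varepsilon^*e_x)(z_j)=c_jf_j(x)+O(\mu(N_\varepsilon)),$$
uniformly in $x\in\Omega\setminus N_\varepsilon$. The function $f_j$ is positive on $C_j$. Since $C_0\supset C_1\supset\dots\supset C_m$, all the $f_j$ are positive on the nonempty open set $C_m$. Therefore
$$I=c_1\cdots c_m\int_{C_0}f_1\cdots f_m\,d\mu\ \ne\ 0 .$$
This proves Proposition 2 and completes the proof of the Theorem. ∎

## References

- [AB] S. Amontova, M. Bucher, *Trivial cup products in bounded cohomology of the free group via aligned chains*, arXiv:2102.06394.
- [B1] M. Brandenbursky, *Bounded cohomology of transformation groups in all degrees*, arXiv:2610.11327.
- [B2] M. Brandenbursky, *Exact bounded cohomology of measure-preserving homeomorphism groups of nonorientable hyperbolic manifolds*, arXiv:2610.32475.
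- [BBF] M. Bestvina, K. Bromberg, K. Fujiwara, *Stable commutator length on mapping class groups*, Ann. Inst. Fourier 66 (2016).
- [BM1] M. Brandenbursky, M. Marcinkowski, *Bounded cohomology of transformation groups*, Math. Ann. 382 (2022).
- [BM2] M. Brandenbursky, M. Marcinkowski, *Volume and Euler classes in bounded cohomology of transformation groups*, arXiv:2308.15974.
- [BMe] M. Brandenbursky, L. Menashe, *Bounded cohomology of measure-preserving homeomorphism groups of non-orientable surfaces*, arXiv:2506.02728.
- [Bo] B. Bowditch, *Relatively hyperbolic groups*, Internat. J. Algebra Comput. 22 (2012).
- [Br] R. Brooks, *Some remarks on bounded cohomology*, Ann. of Math. Stud. 97 (1981).
- [CC] J. Cantwell, L. Conlon, *Hyperbolic geometry and homotopic homeomorphisms of surfaces*, Geom. Dedicata 177 (2015).
- [DGO] F. Dahmani, V. Guirardel, D. Osin, *Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces*, Mem. Amer. Math. Soc. 245 (2017).
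- [Fa] A. Fathi, *Structure of the group of homeomorphisms preserving a good measure on a compact manifold*, Ann. Sci. École Norm. Sup. 13 (1980).
- [FM] B. Farb, D. Margalit, *A primer on mapping class groups*, Princeton Univ. Press, 2012.
- [FPS] R. Frigerio, M. B. Pozzetti, A. Sisto, *Extending higher-dimensional quasi-cocycles*, J. Topol. 8 (2015); numbering as in arXiv:1311.7633.
- [Fr] R. Frigerio, *Bounded cohomology of discrete groups*, Amer. Math. Soc., 2017.
- [GG] J.-M. Gambaudo, É. Ghys, *Commutators and diffeomorphisms of surfaces*, Ergodic Theory Dynam. Systems 24 (2004).
- [Gh] É. Ghys, *Groups acting on the circle*, Enseign. Math. 47 (2001).
- [Is] T. Ishida, *Quasi-morphisms on the group of area-preserving diffeomorphisms of the 2-disk via braid groups*, arXiv:1204.4056.
- [Ka] I. Kapovich, *A non-quasiconvexity embedding theorem for hyperbolic groups*, Math. Proc. Cambridge Philos. Soc. 127 (1999).
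- [Mi] Y. Mitsumatsu, *Bounded cohomology and $\ell^1$-homology of surfaces*, Topology 23 (1984).
- [MM] S. Matsumoto, S. Morita, *Bounded cohomology of certain groups of homeomorphisms*, Proc. Amer. Math. Soc. 94 (1985).
- [Ni] M. Nitsche, *Higher-degree bounded cohomology of transformation groups*, arXiv:2105.08698.
- [OU] J. Oxtoby, S. Ulam, *Measure-preserving homeomorphisms and metrical transitivity*, Ann. of Math. 42 (1941).
- [So] T. Soma, *Bounded cohomology and topologically tame Kleinian groups*, Duke Math. J. 88 (1997).
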